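# Nearly optimal associativity for simulating a fully associative cache

Claude

*Autonomous unpublished manuscript*

## Abstract

Bender, Das, Farach-Colton and Tagliavini showed that a cache with $k$ slots and associativity $O(\delta^{-2}\log k)$ matches fully associative LRU with $(1-\delta)k$ slots, with high probability. We show that associativity
$$O(\delta^{-1}\log\delta^{-1}+\log\log k)$$
suffices, for every online paging policy, if the candidate slots of different pages may overlap partially. The best previous bounds in this model were at least quadratic in $1/\delta$.

For expected competitive ratio $1+\varepsilon$ on sequences of any length, with rehashing, we achieve associativity $O(\delta^{-1}\log\delta^{-1}+\log\log\varepsilon^{-1})$. We prove a lower bound of $\Omega(\delta^{-1}+\log\log\varepsilon^{-1})$. For deterministic algorithms on a finite universe we determine the optimal associativity up to a constant factor.

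## 1. Introduction

### Model

A cache has $k$ slots, each holding at most one page. A *layout* of *associativity* $\alpha$ assigns to each page $x$ a set $\Gamma(x)$ of at most $\alpha$ slots. A cached page occupies one slot of $\Gamma(x)$, so a lookup inspects only those slots. A set-associative cache is the special case in which any two sets $\Gamma(x)$ are equal or disjoint.

The cache starts empty, and a page must be cached when its request is served. The *cost* is the number of loads. Moving a page to another slot counts as a load. Any load can be postponed until the page is requested, so our upper bounds also bound the misses of a cache that never prefetches or moves pages.

As in [1], hash functions are fully random and the request sequence $\sigma$ is independent of them. A *rehash* empties the cache and replaces the layout.

Throughout, $0<\delta\le1/2$, $\delta k$ is an integer, and $K=(1-\delta)k$. The benchmark is an online algorithm $A$ with a fully associative cache of size $K$, and $M$ is its cost on $\sigma$. If $A$ is randomized, we condition on its coins. Our cache *mirrors* $A$ if it performs exactly the loads and evictions of $A$. It then has cost exactly $M$.

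### Previous results

**Set-associative caches.** The main theorem of [1] says that associativity $O(\delta^{-2}\log k)$ gives cost $M+O(1)$ with high probability. It requires $A$ to be lazy and "stable", and $|\sigma|\le\mathrm{poly}(k)$. Equivalently, associativity $\alpha=\omega(\log k)$ works with resource augmentation $k/K=1+O(\sqrt{\log k/\alpha})$. For LRU, rehashing gives ratio $1+1/\mathrm{poly}(k)$ on all sequences.

The same paper shows that its tradeoff is tight for set-associative caches with a fixed random index. That proof uses only the fact that some set is oversubscribed, so no replacement policy can avoid it. An asymptotic improvement requires a different layout.

**General layouts.** Bender et al. [2] simulate arbitrary policies with low associativity. The fixed-size tiny-pointer construction [3] mirrors any $A$ on polynomially long sequences, with high probability, using associativity $O(\delta^{-2}\log\delta^{-1}+\log\log k)$. This is the best earlier bound I know for that guarantee.

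**Associativity independent of $k$.** Heat-Sink LRU [4] has expected ratio $1+O(\varepsilon)$ against LRU, with augmentation $1+O(\varepsilon)$ and associativity $O(\varepsilon^{-3})$, up to an additive $O(|\sigma|/k)$.

The explicit parameters for [3] and [4] are quoted from memory. No proof below depends on them.

### New results

**Theorem 1.** Fix an integer $c\ge1$ and let $k^{-c}\le\varepsilon\le1/4$. For any universe of pages there is a random layout of associativity
$$\alpha=O_c\big(\delta^{-1}\log\delta^{-1}+\log\log\varepsilon^{-1}\big)$$
on which every online $A$ can be simulated online, with the following guarantees for every $\sigma$.

- **(a)** Without rehashing, the cache mirrors $A$ with probability at least $1-\varepsilon M$.
- **(b)** Without rehashing, the expected cost is at most $(1+\varepsilon)M+|\sigma|/k$.
- **(c)** With rehashing, the expected cost is at most $(1+\varepsilon)M$.

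Apply the theorem with $\varepsilon=1/\mathrm{poly}(k)$. In (c), apply Markov's inequality to the excess cost over $M$, which is nonnegative for our algorithm. This gives both guarantees of [1] with better parameters.

**Corollary.** For every $c$ there is a $C$ such that, whenever $C\log\log k\le\alpha\le k$, associativity $\alpha$ and resource augmentation
$$1+O_c\!\left(\frac{\log\alpha}{\alpha}\right)$$
suffice for the following, for every online $A$, with probability at least $1-k^{-c}$.

- Without rehashing, the cost is exactly $M$ on any given sequence with $M\le k^c$.
- With rehashing, the cost is at most $(1+k^{-c})M$ on any given sequence.

| Guarantee | Previous associativity | This paper |
|---|---|---|
| Ratio $1$ w.h.p., polynomial length | $O(\delta^{-2}\log k)$ [1]; $O(\delta^{-2}\log\delta^{-1}+\log\log k)$ [3] | $O(\delta^{-1}\log\delta^{-1}+\log\log k)$ |
| Expected ratio and augmentation $1+O(\varepsilon)$ | $O(\varepsilon^{-3})$, for LRU [4] | $O(\varepsilon^{-1}\log\varepsilon^{-1})$, for every policy |

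Theorem 1(c) is optimal up to the factor $\log\delta^{-1}$ in its first term.

**Theorem 2.** Let the universe be infinite, let $A$ be LRU, and let $0<\varepsilon<1$. Suppose a randomized online algorithm of associativity $\alpha$, with rehashing allowed, has expected cost at most $(1+\varepsilon)M+b$ on every sequence, where $b$ does not depend on the sequence. Then
$$\alpha\ge\frac{(1-\varepsilon)^2}{32\,\delta}\qquad\text{and}\qquad(512\alpha^2)^{2^\alpha}\ge\min\{k/2,\,1/\varepsilon\}.$$
In particular, $\alpha=\Omega_c(\delta^{-1}+\log\log\varepsilon^{-1})$ in the range of Theorem 1.

On a finite universe, neither randomness nor rehashing is needed, and our bound is tight.

**Theorem 3.** Suppose the universe has $U\ge k$ pages.

- **(a)** There is a fixed layout of associativity $O\big(\min\{k,\ \delta^{-1}\log\frac{U}{\delta k}\}\big)$ on which a deterministic algorithm mirrors every $A$ on every sequence.
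- **(b)** If $\delta\le1/4$ and $U\ge4k/\delta$, then every deterministic online algorithm with competitive ratio below $3/2$ against LRU has associativity $\Omega\big(\min\{k,\ \delta^{-1}\log\frac{U}{\delta k}\}\big)$, even with rehashing.

These results concern paging cost. The algorithm runs $A$ on the side and keeps bookkeeping information that is not charged to the $k$ slots. The constants are large and have not been optimized.

### Method and credit

The quadratic dependence in earlier work arises because the load of a bucket of size $\alpha$ fluctuates by $\sqrt\alpha$. About $1/\delta$ independent random slots would suffice for a page never seen before. However, the slots of a *returning* page are correlated with the state of the cache, an obstacle emphasized in [3].

We avoid this correlation with a layout that works in the worst case for a small universe of *names*. We use it inside blocks of $\mathrm{poly}(1/\delta)$ slots and hash pages to names. The few pages that do not fit go to a small overflow area.

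The worst-case layout builds on the nonblocking networks of Feldman, Friedman and Pippenger [6] and their algorithmic versions [7, 8, 9]. In particular, we use virtual matches as in Bauwens and Zimand [8], and alternating paths as in Draganić and Nenadov [9]. Those results leave at least a constant fraction of the capacity unused. To reach load $1-\delta$ we use expansion at two scales, as in Haxell's tree-embedding theorem [10].

The overflow area combines the backyard idea [11, 3], multilevel hashing [12] and cuckoo hashing [13]. The lower bounds are in the spirit of those for tiny pointers [3], balanced allocations [14] and dispersers [15]. Krapivin and Kuszmaul [5] prove a related lower bound on moves when only $O(\log\delta^{-1})$ slots are allowed per key.

### Probability tools

Let $X$ be a sum of independent or negatively associated $[0,1]$-valued variables, with mean $\mu$. We use the Chernoff bounds
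$$\Pr[X\le\mu/2]\le e^{-\mu/8},\qquad \Pr[X\ge t]\le(e\mu/t)^t\quad(t\ge\mu).$$
The second bound is at most $2^{-t}$ when $t\ge6\mu$.

For a fully random function $h$, the indicators $\mathbf 1[h(y)=i]$ are negatively associated. So are nondecreasing functions of disjoint sets of these indicators [16].

## 2. A layout that never blocks

**Lemma 4.** Let $1\le g\le s\le N$ be integers and put $\Lambda=\ln(eN/g)$. There is a layout of $N$ names on $s$ slots, of associativity $O((s/g)\Lambda)$, with the following property. A deterministic online algorithm serves every sequence of insertions and deletions in which at most $s-g$ names are present at once, and it never moves a present name. Each operation takes $\mathrm{poly}(N)$ time.

Theorem 3(a) is the case $s=k$, $g=\delta k$, $N=U$.

*Proof.* Let $d=\lceil32000(s/g)\Lambda\rceil$. If $d\ge s$, allow every name to use every slot. Otherwise $g>32000$, and we set
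$$\tau=\frac{dg}{8s}\ge4000\Lambda,\qquad m=\Big\lfloor\frac g{200}\Big\rfloor\ge\frac g{400}.$$
For a set $F$ of slots, call a name $x$ *$F$-poor* if $|\Gamma(x)\cap F|<\tau$.

**The layout.** We need two properties.

- **(P1)** If $|F|\ge g/2$, fewer than $m$ names are $F$-poor.
- **(P2)** For $1\le j\le m$, no $j$ names each have at least $\tau$ slots in a common set of $j$ slots.

Split the slots into $d$ banks whose sizes differ by at most one. Give each name an independent uniform slot in each bank. Bank sizes lie in $[s/(2d),2s/d]$. Hence $|\Gamma(x)\cap F|$ is a sum of independent indicators, with mean between $4\tau|F|/g$ and $16\tau|F|/g$.

For (P1), it suffices to consider $|F|=\lceil g/2\rceil$. The mean is then at least $2\tau$, so a given name is $F$-poor with probability at most $e^{-\tau/4}$. There are at most $(eN/g)^g=e^{g\Lambda}$ choices of $F$, and at most that many choices of $m$ names. Thus (P1) fails with probability at most
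$$\exp(2g\Lambda-\tau m/4)\le e^{-g\Lambda/2}<1/4.$$

For (P2), a given name has at least $\tau$ slots in a given $j$-set with probability at most $(44j/g)^\tau$. There are at most $(eN/j)^{2j}=(e^\Lambda g/j)^{2j}$ choices of the names and slots. Since $44j/g<1/e$ and $44^2<e^8$, (P2) fails with probability at most
$$\sum_{j=1}^m\Big[44^2e^{2\Lambda}(44j/g)^{\tau-2}\Big]^j\le\sum_{j\ge1}e^{(10+2\Lambda-\tau)j}<1/4.$$

Fix a layout with both properties. It has a third property.

- **(P3)** For every $F$, any set of at most $m$ names, none of them $F$-poor, can be matched to distinct slots of $F$.

Otherwise, by Hall's theorem, some $j\le m$ of these names have fewer than $j$ neighbours in $F$. Enlarging that neighbourhood to $j$ slots contradicts (P2).

**The invariant.** Some names *own* a slot in their set $\Gamma(x)$, and each slot has at most one owner. Every present name owns the slot it occupies. A slot owned by an absent name is a *reservation* and is physically empty. Let $F$ be the set of unowned slots. Between operations we maintain:

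- **(I1)** Every $F$-poor name owns a slot.
- **(I2)** There are fewer than $m$ reservations.

Initially there are no owners. No name is poor, because $d\ge\tau$.

**Cleanup.** Every operation ends as follows: while some absent owner is not $F$-poor, release its reservation.

This preserves (I1), since $F$ only grows. Suppose cleanup starts with at most $2m$ reservations. Then $|F|\ge g-2m\ge g/2$ throughout. At the end every absent owner is poor, so (P1) gives (I2).

**Deletion.** The name's slot becomes a reservation, and we clean up.

**Insertion of $x$.** If $x$ has a reservation, it occupies that slot. Otherwise let $F_0$ be the current set of unowned slots, so $|F_0|\ge g-m$. By (I1), no non-owner is $F_0$-poor.

We grow a set $X$ of non-owners, together with a tentative matching of $X$ onto a set $Y\subseteq F_0$. Start with $X=\{x\}$, matched to any of its slots in $F_0$. Then repeat:

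> While some non-owner $y\notin X$ is $(F_0\setminus Y)$-poor, add $y$ to $X$ and extend the matching along an augmenting path within $X$ and $F_0$.

An augmentation adds one slot to $Y$ and removes none.

We check by induction that $|X|\le m$ and that the augmenting path exists. When $y$ is selected,
$$|F_0\setminus Y|\ge g-2m\ge g/2.$$
Every name of $X\setminus\{x\}$ was poor when selected. It is still $(F_0\setminus Y)$-poor, because $Y$ has only grown. Together with $y$, this gives $|X|$ poor names, so (P1) implies $|X|<m$. By (P3), the set $X\cup\{y\}$ can be matched into $F_0$. Hence an augmenting path from $y$ exists.

When the loop ends, each name of $X$ becomes the owner of its matched slot. Only then is $x$ placed in its slot. The stopping condition gives (I1), and there are at most $2m$ reservations. Cleanup restores (I2).

No present name has moved, and all steps take polynomial time. ∎

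## 3. Proof of Theorem 1

We may assume that $k$ is large in terms of $c$, since otherwise full associativity meets the bound.

Regard the loads and evictions of $A$ as insertions and deletions. This sequence of operations is independent of our hash functions. Call a page *live* while $A$ holds it. At most $K$ pages are live at once.

Put $\eta=\varepsilon/500$. We construct a placement scheme in which an insertion may move other pages, or may *fail* and leave its page live but unplaced. We also define when a live page is *stuck*. For every fixed operation sequence, of any length, the scheme will satisfy:

- **(E1)** A given insertion succeeds without moves with probability at least $1-\eta$.
- **(E2)** A given insertion causes at most $\eta$ moves in expectation.
- **(E3)** At a given time, a given live page is stuck with probability at most $\eta/k$. Any attempt to place a page that is not stuck succeeds. No attempt makes more than $k$ moves, and a failed attempt makes none.

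### 3.1 The case $\delta<k^{-1/20}$

Apply Lemma 4 with $s=k$, $g=\delta k$ and $N=500k^{c+2}$. The associativity is $O_c(\delta^{-1}\log k)=O_c(\delta^{-1}\log\delta^{-1})$.

Hash each page to a uniform name. To place a page, insert its name, and fail if that name is already present. Call a page stuck if another live page has the same name. This has probability at most $k/N\le\eta/k$. There are no moves, so (E1)–(E3) hold.

In Sections 3.2–3.4 we assume $\delta\ge k^{-1/20}$.

### 3.2 The construction

Set
$$B=\lceil10^6\delta^{-3}\rceil,\qquad g=\lfloor\delta B/4\rfloor,\qquad n_0=\lfloor(1-\delta/4)k/B\rfloor,$$
$$L=\lceil\log_2\log_2\varepsilon^{-1}\rceil+15c.$$
Let $n$ be the largest power of two not exceeding $\delta k/12$, and put $n_j=n/2^j$ for $j\ge1$. Since $B=O(k^{0.15})$ and $2^L=O_c(\log k)$, for large $k$ we have
$$B\le k^{1/4}/6,\qquad n_0B\ge(1-\delta/2)k,\qquad n_{L+1}\ge k^{0.9}.\tag{1}$$

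An inserted page tries the following stages in order. All hash functions are independent.

**Stage $0$** has $n_0$ blocks of $B$ slots. Each block uses Lemma 4 with $s=B$, slack $g$ and $N=B^2$. A page hashes to a uniform block and a uniform name. It is accepted if the block holds fewer than $B-g$ pages and none of them has that name.

**Stage $j$, for $1\le j\le L$,** has $n_j$ slots. A page hashes to one of them and is accepted if that slot is empty.

**Stage $L+1$** has two banks of $n$ slots, and a page hashes to one slot in each. It is inserted along a shortest augmenting path, moving other pages of this stage to their alternative slots. If there is no such path, the insertion fails. Any later attempt to place this unplaced page uses only this stage.

A deleted page is removed from its stage. Pages never move between stages. Therefore **the hash functions of stages $0,\dots,j-1$ determine which insertions reach stage $j$.**

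The construction uses at most $n_0B+3n\le k$ slots. Its associativity is
$$O\big((B/g)\log B\big)+L+2=O_c(\delta^{-1}\log\delta^{-1}+\log\log\varepsilon^{-1}).$$
The work per operation in stages $0,\dots,L$ is $\mathrm{poly}(1/\delta)+O(L)$.

### 3.3 Few pages reach the later stages

Put $w=k^{1/4}$ and $\gamma=(k^2+1)2^{-w}$.

**Lemma 5.** Let $h$ hash pages uniformly to $\nu\le k^2$ cells, and let $1\le r\le w/6$. Fix a set $S$ of at most $r\nu$ pages. For each $x\in S$, fix a finite set $S_x$ of pages with $x\notin S_x$. Let $Z$ count the $x\in S$ for which at least $r$ pages of $S_x$ hash to $h(x)$. If $a\ge\max\{6\,\mathbb EZ,\sqrt k\}$, then $\Pr[Z>a]\le\gamma$.

*Proof.* Let $Z^{(i)}$ be the contribution of cell $i$ to $Z$. It is a nondecreasing function of the indicators $\mathbf 1[h(y)=i]$. The variables $\min\{Z^{(i)},w\}/w$ are therefore negatively associated and lie in $[0,1]$. Their sum has mean at most $a/(6w)$. It exceeds $a/w$ with probability at most $2^{-a/w}\le2^{-w}$.

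The truncation matters only if some cell receives more than $w$ pages of $S$. Each cell receives at most $r\le w/6$ in expectation, so this has probability at most $\nu2^{-w}$. ∎

For $1\le j\le L+1$, let $Z_j(t)$ count the pages live at time $t$ whose latest insertion reached stage $j$. Define
$$a_j=\max\Big\{\frac{n_j\,2^{-2^j}}{12},\ \sqrt k\Big\}.$$
For large $k$ we have $a_j\le a_1=n/96$ and $a_1\ge\delta k/2304$. Moreover,
$$6a_j^2/n_j\le a_{j+1}\qquad(1\le j\le L).\tag{2}$$
Indeed, if $a_j$ equals the first term of its maximum, the left side of (2) equals the first term for $a_{j+1}$. Otherwise the left side is $6k/n_j\le\sqrt k$.

**Lemma 6.** For every fixed time $t$ and every $1\le j\le L+1$,
$$\Pr[Z_j(t)>a_j]\le(k+2)^j\gamma.$$

*Proof.* First let $j=1$. Let $S$ be the set of pages live at time $t$. Let $S_x$ be the set of pages live just before the latest insertion of $x$. If stage 0 rejected $x$, one of two events occurred.

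1. *At least $B-g$ pages of $S_x$ hash to the block of $x$.* By (1), the number that do is binomial with mean at most $K/n_0\le(1-\delta/2)B$. Since $B-g\ge(1-\delta/4)B$, Chebyshev's inequality bounds the probability by $16/(\delta^2B)\le16\delta/10^6$.
2. *Some page of $S_x$ has the same block and name as $x$.* This has probability at most $K/(n_0B^2)\le1/B\le\delta/10^6$.

Apply Lemma 5 once to blocks, with $r=B-g$, and once to block–name pairs, with $r=1$. In both cases we may take $a=a_1/2$, because $a_1/2\ge\delta k/4608$ exceeds both $96\delta k/10^6$ and $\sqrt k$. Thus $\Pr[Z_1(t)>a_1]\le2\gamma$.

Now assume the claim for some $j\le L$, at all times. Consider time $t$ and, for each page live at $t$, the moment just before its latest insertion. These are at most $k+1$ deterministic times. Except with probability $(k+1)(k+2)^j\gamma$, we have $Z_j\le a_j$ at all of them. Condition on any hash functions of stages $0,\dots,j-1$ for which this holds.

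Let $S$ be the set counted by $Z_j(t)$. For $x\in S$, let $S_x$ be the set counted by $Z_j$ just before the latest insertion of $x$. These sets are now fixed and have size at most $a_j$.

Stage $j$ rejected $x$ only if $x$ collides there with a page of $S_x$. The expected number of $x\in S$ with such a collision is at most $a_j^2/n_j$. By (2) and Lemma 5 with $r=1$, we have $Z_{j+1}(t)>a_{j+1}$ with conditional probability at most $\gamma$. Adding the two failure probabilities completes the induction. ∎

Let $\beta=(k+2)^{L+1}\gamma$. Since $L=O_c(\log\log k)$, we have $\beta=k^{-\omega(1)}$.

Fix an insertion, and let $q_j$ be the probability that it reaches stage $j$. Conditioning on the earlier stages and using Lemma 6 gives
$$q_{j+1}\le q_j\,a_j/n_j+\beta\qquad(1\le j\le L).$$
Every ratio $a_j/n_j$ is at most 1. For the last $15c$ values of $j$, it is at most $\max\{\varepsilon,k^{-0.4}\}\le\varepsilon^{0.4/c}$. Hence
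$$q_{L+1}\le\varepsilon^6+L\beta\le\varepsilon/1000=\eta/2.\tag{3}$$
Stages $0,\dots,L$ make no moves, so (E1) follows.

### 3.4 The last stage

At a given time, form a bipartite multigraph $G$ on the $2n$ slots of stage $L+1$. It has one edge for each live page that reached this stage, whether placed or not. Call a page stuck if it is an edge of a component with more edges than vertices.

A component with no more edges than vertices is a tree or has exactly one cycle, so its edges can be assigned distinct endpoints. An unplaced page that is not stuck therefore has an augmenting path. Such a path makes at most $k$ moves.

Fix a time and a live page $x$. Condition on any outcome of the earlier stages in which $x$ is an edge of $G$ and $G$ has $a\le n/96$ edges. The edges are then independent and uniform.

**Moves.** If inserting $x$ makes at least $i$ moves, then a path of $i$ other edges starts at an endpoint of $x$. The expected number of such paths is at most $2(a/n)^i$. Summing over $i\ge1$, the conditional expected number of moves is at most 1.

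**Being stuck.** Suppose $x$ is stuck and its component has $v$ vertices. The component contains a spanning tree through $x$ and two further edges. Root the tree at the endpoint of $x$ in the first bank, with $x$ as its first edge. There are at most:

- $4^v$ ordered rooted trees;
- $v^4$ choices of endpoints for the two further edges;
- $a^v$ ways to assign pages to the $v$ edges other than $x$;
- $n^v$ ways to assign slots to the vertices.

Each resulting configuration occurs with probability $n^{-2(v+1)}$. So $x$ is stuck with conditional probability at most
$$n^{-2}\sum_{v\ge2}v^4(4a/n)^v\le n^{-2}\le1/k.$$

We now remove the conditioning. By (3), $x$ is an edge of $G$ with probability at most $\eta/2$. By Lemma 6, $G$ has more than $n/96$ edges with probability at most $\beta$. Thus an insertion makes at most $\eta/2+k\beta\le\eta$ moves in expectation, and $x$ is stuck with probability at most $\eta/(2k)+\beta\le\eta/k$. This proves (E2) and (E3).

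### 3.5 From placement to paging

**Parts (a) and (b).** Run the scheme on the operations of $A$. When an unplaced page is requested, try again to place it. If this fails, borrow one of its slots: load the page, serve the request, and restore the slot's previous contents. Borrowing costs at most two loads.

Part (a) follows from (E1) and a union bound over the $M$ insertions.

For (b), each insertion costs at most one load for the eventual placement of its page. Its first attempt makes at most $\eta$ moves in expectation. That attempt fails with probability at most $\eta/k$, and a later successful attempt makes at most $k$ moves. Finally, each request requires borrowing with probability at most $\eta/k$. The expected cost is therefore at most
$$(1+2\eta)M+2\eta|\sigma|/k.$$

**Part (c).** Divide the insertions of $A$ into periods of $T=\lfloor k/(4\eta)\rfloor$ insertions. Note that $T\ge k/(5\eta)\ge k$. Rehash at the start of every period except the first, and whenever an insertion fails. After a rehash, reinsert all live pages in a fixed order, rehashing again if one of these insertions fails.

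Call the lifetime of one choice of hash functions a *run*. Conditioned on its starting point, a run uses fresh hash functions on a prefix of a fixed sequence with at most $T+k\le2T$ insertions.

By (E3), a run ends in failure with probability at most $2T\eta/k\le1/2$. By (E2), its expected cost for reinsertions and moves is at most $k+2T\eta\le2k$. Hence the expected excess cost from any rehash to the end of its period is at most $4k$.

The very first run has no reinsertions. It makes at most $\eta M$ moves in expectation and fails with probability at most $\eta M/k$. There are at most $M/T$ periods after the first. The total expected excess cost is thus at most
$$\eta M+4k\Big(\frac{\eta M}{k}+\frac MT\Big)\le25\eta M\le\varepsilon M.\qquad∎$$

## 4. Lower bounds

### 4.1 A game on working sets

In the *set game*, a player is shown sets $W_0,W_1,\dots$, each of at most $K$ pages. After seeing $W_t$, it must bring its cache to a state containing $W_t$. It pays for loads and may rehash to any layout of associativity $\alpha$. Put $W_{-1}=\emptyset$.

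**Lemma 7.** Suppose a paging algorithm of associativity $\alpha$ has expected cost at most $\rho M+b$ against LRU on every sequence. Then some player has expected cost at most $\rho\sum_t|W_t\setminus W_{t-1}|+b$ on every sequence of sets. The player is deterministic if the algorithm is.

*Proof.* In step $t$, give the algorithm $2k$ scans of $W_t$, each listing $W_t\cap W_{t-1}$ first. LRU pays at most $|W_t\setminus W_{t-1}|$.

If some scan causes no load, all of $W_t$ is cached at the start of that scan. The player copies the algorithm up to that moment and postpones its remaining actions to the next step.

Otherwise the algorithm pays at least $2k$ in this step. The player instead rehashes to a layout in which $W_t$ fits, and loads $W_t$. At the start of the next step, it rehashes again and copies the algorithm's state. These two operations cost at most $2k$ in total. ∎

A *reload* is a load, during step $t$, of a page in $W_{t-1}\cap W_t$. A rehash forces every such page to be reloaded.

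### 4.2 Proof of Theorem 3(b)

Suppose $\alpha\le\min\{k/4,\ \ln(U/(2k))/(8\delta)\}$. We keep $|W_t|=K$.

Given the player's current layout, choose a set $Q$ of $2\delta k\le k/2$ slots greedily. At each choice at least $k/2$ slots remain. One of them belongs to $\Gamma(x)$ for at most a $2\alpha/k$ fraction of the pages $x$ that avoid all slots chosen so far, and we choose it. The number of pages with $\Gamma(x)\cap Q=\emptyset$ is then at least
$$U(1-2\alpha/k)^{2\delta k}\ge Ue^{-8\alpha\delta}\ge2k.$$
At least $k$ of these pages are not cached.

Let $j$ be the number of working-set pages stored in $Q$, so $\delta k\le j\le2\delta k$. Form the next working set by replacing these pages with $j$ uncached pages that avoid $Q$. The player pays $j$ to load the new pages. It also makes at least $\delta k$ reloads:

- If it rehashes, it reloads $K-j\ge(1-3\delta)k\ge\delta k$ pages.
- If it does not, at least $K-(k-|Q|)=\delta k$ working-set pages end the step in $Q$. All of them are retained pages that began the step outside $Q$.

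The step costs at least $j+\delta k\ge3j/2$, and it can be repeated indefinitely. The player is deterministic, so the resulting sequence is fixed in advance. By Lemma 7, the competitive ratio is at least $3/2$.

Finally, $U\ge4k/\delta$ implies $2\ln(U/(2k))\ge\ln(U/(\delta k))$, which gives the stated bound. ∎

### 4.3 Proof of Theorem 2

Fix the number of steps, and then take a sufficiently large finite set $V$ of pages. Each new page is drawn uniformly from the pages of $V$ not used before. The used pages form as small a fraction of $V$ as we wish.

Every page introduced needs a load that is not a reload. So Lemma 7 gives a player whose number $D$ of reloads satisfies
$$\mathbb ED\le\varepsilon\cdot(\text{number of pages introduced})+b.\tag{4}$$

**The first inequality.** It is trivial for $\delta>1/4$, so assume $\delta\le1/4$. Then $k\ge4$ and $K-1\ge\delta k+1$.

Start with $K$ pages. In each step, replace a uniformly random page of the working set by a new page.

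Put $\theta=4/(1-\varepsilon)$. Call a slot *light* if, in the current layout, it belongs to $\Gamma(x)$ for at most a $\theta\alpha/k$ fraction of $V$. At most $k/\theta$ slots are not light. Let $\Phi_t\in[0,\delta k]$ count the light slots that hold no page of $W_t$ after step $t$.

Consider step $t$, using the layout and contents at its start. Let $I_t$ indicate that the removed page is in a light slot. Let $E$ be the set of light slots that hold no retained page, so
$$|E|=\Phi_{t-1}+I_t\le\delta k+1\le2\delta k.$$
Let $J_t$ indicate that the new page has a slot in $E$. Since $K\ge k/2$ and at least half of $V$ is unused,
$$\mathbb EI_t\ge1-2/\theta,\qquad\mathbb EJ_t\le4\theta\alpha\delta.$$

If step $t$ has $D_t$ reloads, then
$$\Phi_t\ge\Phi_{t-1}+I_t-J_t-D_t.$$
Without a rehash, this holds because a working-set page that ends the step in $E$ is either the new page or a reloaded page. With a rehash, $D_t\ge K-1\ge|E|$, so the right side is at most zero.

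Summing over $t$ steps gives
$$\mathbb ED\ge t(1-2/\theta-4\theta\alpha\delta)-\delta k.$$
Compare this with (4) and let $t\to\infty$. We obtain $\varepsilon\ge1-2/\theta-4\theta\alpha\delta$, which rearranges to $\alpha\ge(1-\varepsilon)^2/(32\delta)$.

**The second inequality.** Put $H=512\alpha^2$ and $R=H^{2^\alpha}$. We assume $k\ge2R$ and show that $\varepsilon\ge1/R$. Define
$$u=\Big\lfloor\frac K{2\alpha+2}\Big\rfloor\ge\frac k{16\alpha},\qquad p_j=H^{1-2^j}.$$
Then $p_0=1$ and $p_{j+1}=p_j^2/H$. Also, $p_ju/32\ge\alpha k/R$ for $0\le j\le\alpha$.

Keep a permanent base of $\lceil K/2\rceil$ pages. A *round* begins with the working set equal to the base. It has phases $0,\dots,\alpha$, each of which adds $u$ new pages, one per step.

Call the round *expensive* once it has at least $p_\alpha u/16$ reloads. A rehash makes it expensive, because the base must be reloaded. So the layout is fixed until the round becomes expensive.

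The *first slot* of a new page is its slot at the end of the step that introduces it. We mark that slot for the rest of the round. If it was already marked, then the most recent earlier page with this first slot has left it, and so has been reloaded. Distinct events of this kind are charged to distinct pages.

Let $P_j$ be the set of pages of $V$ that have at most $\alpha-j$ unmarked slots at the start of phase $j$. Thus $P_0=V$. Suppose $|P_j|\ge p_j|V|$.

Call a slot *popular* if it belongs to $\Gamma(x)$ for at least $p_j|V|/(2k)$ pages $x\in P_j$. At most $p_j|V|/2$ pages of $P_j$ have an unpopular slot. Hence at least $p_j|V|/2$ pages of $P_j$ have only popular slots. Call these pages *good*.

Each new page in phase $j$ is good with conditional probability at least $p_j/4$. So at least $p_ju/8$ good pages arrive, except with probability $e^{-p_ju/32}\le e^{-2\alpha}$. When they do, and there is no rehash, one of two cases holds.

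1. At least $p_ju/16$ of them take a first slot that is already marked. Then the round is expensive.
2. At least $p_ju/16$ popular slots become marked by good pages. Each page has at most $\alpha$ slots, so the number of pages of $P_j$ that lose an unmarked slot is at least
$$\frac{p_ju}{16}\cdot\frac{p_j|V|}{2k}\cdot\frac1\alpha\ge p_{j+1}|V|.$$
Thus $|P_{j+1}|\ge p_{j+1}|V|$.

The second case is impossible for $j=\alpha$, since pages of $P_\alpha$ have no unmarked slot. Whatever its initial state, the round is therefore expensive with probability at least $1-(\alpha+1)e^{-2\alpha}\ge1/2$.

Each round has at least $p_\alpha u/32\ge k/R$ reloads in expectation and introduces at most $k$ pages. Letting the number of rounds grow in (4) gives $\varepsilon\ge1/R$. ∎

## 5. What remains open

For randomized algorithms, Theorems 1 and 2 differ by a factor $\log\delta^{-1}$ in the first term. I do not know whether this factor is necessary. The layout of Lemma 4 is also obtained by the probabilistic method, and an explicit construction with the same parameters would be of interest.

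## References

1. M. A. Bender, R. Das, M. Farach-Colton, G. Tagliavini. An associativity threshold phenomenon in set-associative caches. SPAA 2023. arXiv:2304.04954.
2. M. A. Bender et al. Paging and the address-translation problem. SPAA 2021.
3. M. A. Bender, A. Conway, M. Farach-Colton, W. Kuszmaul, G. Tagliavini. Tiny pointers. SODA 2023. arXiv:2111.12800.
4. M. A. Bender, A. Conway, D. DeLayo, M. Farach-Colton, J. Han, L. He, R. Johnson, S. Kannan, W. Kuszmaul, D. Porter, E. West. Don't melt your cache: low-associativity with heat-sink. SPAA 2025.
5. A. Krapivin, W. Kuszmaul. Optimal worst-case open addressing: braided cuckoo hashing. arXiv:2610.33229.
6. P. Feldman, J. Friedman, N. Pippenger. Wide-sense nonblocking networks. *SIAM J. Discrete Math.*, 1988.
7. A. Aggarwal, A. Bar-Noy, D. Coppersmith, R. Ramaswami, B. Schieber, M. Sudan. Efficient routing in optical networks. *J. ACM*, 1996.
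8. B. Bauwens, M. Zimand. Online matching games in bipartite expanders: Hall-type results and applications to non-blocking connectors. arXiv:2204.01936.
9. N. Draganić, R. Nenadov. Edge-disjoint paths in expanders: online with removals. arXiv:2310.13082.
10. P. E. Haxell. Tree embeddings. *J. Graph Theory*, 2001.
11. Y. Arbitman, M. Naor, G. Segev. Backyard cuckoo hashing. FOCS 2010.
12. A. Z. Broder, A. R. Karlin. Multilevel adaptive hashing. SODA 1990.
13. R. Pagh, F. F. Rodler. Cuckoo hashing. *J. Algorithms*, 2004.
14. B. Vöcking. How asymmetry helps load balancing. *J. ACM*, 2003.
15. J. Radhakrishnan, A. Ta-Shma. Bounds for dispersers, extractors, and depth-two superconcentrators. *SIAM J. Discrete Math.*, 2000.
16. D. Dubhashi, D. Ranjan. Balls and bins: a study in negative dependence. *Random Structures & Algorithms*, 1998.
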